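\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sR}{{\mathcal R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\hol}{{\mathcal O}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ch}{ch}

\title[CHPP surfaces in arbitrary characteristic]{On CHPP surfaces in arbitrary characteristic and the rationality of their moduli space}
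\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that, over an algebraically closed field of any characteristic $p$, a minimal surface of general type with $K^2=5$ and Albanese variety of dimension at least two is a CHPP surface. These surfaces exist for every $p$, and their canonical models lift to characteristic zero. Their moduli space is irreducible of dimension four, and it is rational for $p\neq 2$. For $p\neq 2,3$ we also determine the surfaces with $K^2=6$ which are separable covers of their Albanese surface.
\end{abstract}
\maketitle

\section*{Introduction.}

The aim of this article is to characterize the CHPP surfaces over an algebraically closed field $k$ of arbitrary characteristic $p\geq 0$, and to determine the birational type of their moduli space.

Over $\mathbb C$ these surfaces have $p_g=q=2$, $K^2=5$ and Albanese map of degree $d=3$. They were found by Chen and Hacon \cite{CH}, and their deformations were described by Penegini and Polizzi \cite{PP1}. Alessandro and Catanese \cite{AC} gave equations for them and showed that they form a unirational connected component of the moduli space. They also showed that it is the only component with these invariants which belongs to the Main Stream and contains a surface satisfying their Gorenstein Assumption. Du, Jiang and Zhang \cite{DJZ} then removed both assumptions, and the one on $d$, and they classified the complex surfaces with $p_g=q=2$, $K^2=6$ as well.

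In positive characteristic, surfaces of maximal Albanese dimension have been classified on the line $K^2=4\chi$ \cite{GSZ2}, and studied in the range $K^2<\frac92\chi$ \cite{Co}. For $\chi=1$ this only covers $K^2=4$. The classification arguments of \cite{AC} and \cite{DJZ} rest on the generic vanishing theorem, which fails for surfaces when $p>0$ \cite{Fi}.

Here is a definition which makes sense for every $p$. Let $A$ be an Abelian surface and $L$ an ample line bundle on its dual $A'$. Put $\de=\chi(L)$, and let $\sE$ be the rank $\de$ bundle on $A$ whose Fourier--Mukai transform is $L^{-1}$. Let $\pi:\PP(\sE)\to A$ be the bundle of one-dimensional quotients, and $\xi$ its tautological class.

\begin{defin}
Let $\de=2$. A {\bf CHPP surface} is the minimal resolution of a divisor $X\in|3\xi-\pi^*\det\sE|$ with at most rational double points.
\end{defin}

We have $\PP(\sE)=(\PP^{\de-1}\times A')/G$, where $G$ is the kernel of the polarization $L$. When $p\nmid\de$, the three families of \cite{AC} are the quotients by $G$ of the following surfaces. The $y_j$ are coordinates on $\PP^{\de-1}$, and the $x_j$ form a canonical basis of theta functions on $A'$.
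\begin{itemize}
\item CHPP surfaces ($K^2=5$, $d=3$, $\de=2$):
\begin{equation}\label{chpp}
X'(\la)=\{x_1(y_1^3+\la y_1y_2^2)+x_2(y_2^3+\la y_2y_1^2)=0\}.
\end{equation}
\item AC3 surfaces ($K^2=6$, $d=3$, $\de=3$; see also \cite{CS}):
$$\textstyle\sum_j x_jy_j=\sum_j y_j^2y_{j+1}=0.$$
\item PP4 surfaces ($K^2=6$, $d=4$, $\de=3$; see also \cite{PP3}): the vectors $(x_j)_j$ and $(y_j^2+\la y_{j+1}y_{j+2})_j$ are proportional.
\end{itemize}

We can now state our results.

\begin{thm}\label{A}
Let $S$ be a minimal surface of general type over $k$. Then $K_S^2=5$ and $\dim\Alb(S)\geq2$ if and only if $S$ is a CHPP surface. In this case $h^1(\hol_S)=h^2(\hol_S)=2$, the Picard scheme is reduced, and the Albanese map has degree $3$.
\end{thm}

\begin{thm}\label{B}
Let $\mathfrak M$ be the reduced moduli space of the canonical models of these surfaces.
\begin{enumerate}
\item For every $p$, the space $\mathfrak M$ is nonempty, irreducible and unirational of dimension $4$.
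\item For $p\neq2$, and in particular over $\mathbb C$, it is rational.
\item For $p>0$, every canonical model in $\mathfrak M$ lifts to characteristic zero.
\item For $p=3$, it contains a three-dimensional family of surfaces with purely inseparable Albanese map.
\end{enumerate}
\end{thm}

\begin{thm}\label{C}
Let $p\neq2,3$, and let $S$ be a minimal surface of general type with $K_S^2=6$ and $\dim\Alb(S)=2$. Then the Albanese map is surjective. If it is separable, then $S$ is one of the following:
\begin{enumerate}
\item the minimal model of a double cover of $\Alb(S)$ branched on a curve in $|2\Lambda|$, where $\Lambda^2=4$, whose only non-negligible singularity is a quadruple point, as in \cite{PP2};
\item an AC3 surface;
\item a PP4 surface.
\end{enumerate}
\end{thm}

For $p=0$, Theorems \ref{A} and \ref{C} are due to \cite{DJZ}. What is new here is the case $p>0$, and the rationality of $\mathfrak M$.

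The bundle $\sE$ goes back to \cite{CH}. From \cite{DJZ} we take the idea of studying the class $K_S-c_1(\sE)/\de$ and, for $K^2=6$, that of combining genus bounds with the action of $G$. Our substitute for generic vanishing is Lemma \ref{stab}. It says that the sections of a general twist of $\sE$ on $S$ are defined over a proper subfield of $k(S)$. Comparing Riemann--Roch on $S$ with a Clifford--Severi inequality for this subfield then excludes curves along which the cohomology jumps. For $K^2=5$ the argument does not need separability.

For $K^2=6$ our result is not complete, and we do not treat $K^2\geq7$.

\begin{question}
For $p\geq5$, can a surface with $K^2=6$ be an inseparable cover of its Albanese surface? Which surfaces with $K^2=6$ occur for $p=2,3$?
\end{question}

\section{Notation and basic facts}

1) We write $\al:S\to A$ for the Albanese map, $g=\dim A$, and $A'=\Pic^0(A)=\Pic^0(S)_{red}$. Pull-backs are often omitted from the notation. For a sheaf $\sF$ on a variety mapping to $A$, we put $h^i_\al(\sF)=h^i(\sF\otimes\ga)$, where $\ga\in A'$ is general. If $\mathcal H$ is a homogeneous bundle on $A$, generic base change gives
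\begin{equation}\label{hom}
h^i_\al(\sF\otimes\mathcal H)=\rank(\mathcal H)\,h^i_\al(\sF).
\end{equation}

\medskip
2) We use Mukai's results \cite{Mu1}, \cite{Mu2}, which hold for all $p$. The Fourier--Mukai functor $\Phi:D^b(A)\to D^b(A')$ is an equivalence. A semihomogeneous bundle with ample determinant has no higher cohomology.

For $L$ ample on $A'$, the bundle $\sE=\Phi^{-1}(L^{-1})$ is semihomogeneous of rank $\de=\chi(L)$. Each twist $\sE\otimes\ga$ has a one-dimensional space of sections, and $\sE\otimes\sE^\vee$ is homogeneous. Setting $D=c_1(\sE)/\de$, we have $\ch(\sE)=\de e^D$.

There is an isogeny $\varphi:A'\to A$, whose kernel $G$ has order $\de^2$, such that $\varphi^*\sE=V\otimes\hol(D')$ with $D'\equiv L$ and $\dim V=\de$. Thus $\PP(\sE)=(\PP(V)\times A')/G$, and $\xi-D$ is the pull-back of an ample class on $\PP(V)/G$.

The commutator pairing of the projective representation $V$ of $G$ is nondegenerate \cite[\S23]{Mum}, so $G$ acts faithfully on $\PP(V)$. Moreover $V$ is irreducible, because an invariant subspace of dimension $m$ gives a subbundle of $\sE$ with $\chi=m/\de$.

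\medskip
3) The Fourier transform on cohomology respects the intersection pairings up to sign, and it sends $D$ to a multiple of $L^{g-1}$. Hence, for $\sF\in D^b(A)$,
\begin{equation}\label{parseval}
\ch_{g-1}(\sF)\cdot D=-g\,\frac{c_1(\Phi\sF)\cdot L^{g-1}}{L^g};
\end{equation}
the constant is found by taking $\sF=\sE$. For $g=2$ we have $D^2=2/\de$, and $\Phi$ sends $(\rank,c_1,\chi)$ to $(\chi,-\widehat{c_1},\rank)$. Here $c\mapsto\hat c$ is an isometry of N\'eron--Severi lattices which sends the class of an elliptic curve to that of its annihilator.

\medskip
4) We also quote the following results.
\begin{itemize}
\item A surface of general type has $\chi(\hol_S)\geq1$ for every $p$ \cite{GSZ1}.
\item The map $H^0(\Omega^1_A)\to H^0(\Omega^1_S)$ is injective \cite{Ig}.
\item If $f$ is a morphism from a smooth surface onto a smooth curve with $f_*\hol=\hol$, its general fibre is integral \cite[\S7]{Bad}.
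\item Polarized Abelian varieties lift to characteristic zero \cite{NO}. The moduli space $\sA$ of Abelian surfaces with a polarization with $\chi=2$ is irreducible of dimension $3$ for every $p$ \cite{NO}, \cite{dJ}.
\end{itemize}

\medskip
5) Let $\psi:S\to\Sigma$ be a birational morphism onto an integral Gorenstein surface, with $\om_\Sigma$ ample and $\psi^*\om_\Sigma\equiv K_S$. Then $\Sigma$ is the canonical model of $S$, and $\psi^*\om_\Sigma\cong\om_S$.

Indeed, write $\psi^*\om_\Sigma=\om_S(\Delta)$, where the non-exceptional part of $\Delta$ is the conductor. Since $\Delta\equiv0$, the negativity lemma gives $\Delta\geq0$, hence $\Delta=0$. So $\Sigma$ is normal and $\psi$ is crepant.

\section{The construction of CHPP surfaces in every characteristic}

In this section $g=\de=2$. The bundle $\Sym^3\sE\otimes\det\sE^{-1}$ is semihomogeneous of rank $4$, with $c_1=4D$. So it has $h^0=2$ and no higher cohomology, and $|3\xi-\pi^*\det\sE|$ is a pencil. For $p\neq2$ the computation of invariant cubics in \cite[\S2]{AC} identifies it with the pencil \eqref{chpp}.

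\begin{proposition}\label{invariants}
A CHPP surface is minimal of general type, with $K^2=5$ and $h^1(\hol)=h^2(\hol)=2$. Its Picard scheme is reduced, and its Albanese map is the degree $3$ projection to $A$.
\end{proposition}

\begin{proof}
By adjunction $K_X=\xi|_X$, which is ample. Since $c_1(\sE)^2=4$ and $c_2(\sE)=1$, we get $K_X^2=2c_1(\sE)^2-3c_2(\sE)=5$. Pushing forward the ideal sequence of $X$ gives
$$0\to\hol_A\to R\pi_*\hol_X\to\sE^\vee\to0.$$
For every $\ga\in A'$, the only cohomology of $\sE^\vee\otimes\ga$ is a one-dimensional $H^2$. Hence $H^i(X,\ga)=H^i(A,\ga)$ for $i=0,1$, and $h^2(\hol_X)=2$. So $X$ is connected, and $A'\to\Pic^0(X)$ is injective on points and bijective on tangent spaces. It is therefore an isomorphism.
\end{proof}

\begin{proposition}\label{existence}
For every $p$ there are pairs $(A',L)$ for which the general member of the pencil is smooth. For $p=3$ and $A'$ simple, the member $\la=0$ has only singularities of type $A_2$, and it is purely inseparable over $A$.
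\end{proposition}

\begin{proof}
i) Let $p\neq2$, and take $A'$ simple. All curves in $|D'|$ are integral, because a sum of two ample classes has square at least $8$. The base scheme is $G$-invariant of length $4$, so it consists of four reduced points. The curve $x_1=0$ is an \'etale double cover of an irreducible theta divisor, hence it is smooth. So only finitely many members of $|D'|$ are singular.

For $\la^2\neq1$, the surface $X'(\la)$ is obtained from the fibration $x_1/x_2:\mathrm{Bl}_4A'\to\PP^1$ by a base change of degree $3$. The discriminant of this base change is
$$(\la^4+18\la^2-27)x_1^2x_2^2-4\la^3(x_1^4+x_2^4).$$
For each value of $(x_1:x_2)$ this is a nonzero polynomial in $\la$. So, for general $\la$, the base change is \'etale over the singular members, and $X'(\la)$ is smooth.

\smallskip
ii) A symmetry $z\mapsto z_0-z$ of $D'$ commutes with $G$, hence acts on $|D'|$ as an element of $G$. After changing the origin we may thus assume that $x_1/x_2$ is even. The section $x_1dx_2-x_2dx_1$ of $\Omega^1_{A'}(2D')$ has finitely many zeros, and $c_2(\Omega^1_{A'}(2D'))=16$. It vanishes at the sixteen $2$-torsion points, so these are all its zeros and they are simple. Hence the base points are $2$-torsion points, and $x_1/x_2$ has twelve nondegenerate critical points.

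For $p=3$ and $\la=0$ the base change is the Frobenius map. The singular points of $X'(0)$ then have local equation $w^3=uv$.

\smallskip
iii) Let $p=2$. Let $C$ be an ordinary curve of genus $2$, with Jacobian $J$ and distinct Weierstrass points $w_1,w_2$. The curves $\Theta=C-w_1$ and $\Theta'=C-w_2$ meet at the two points $0$ and $t=w_1-w_2$, hence transversally. Put $A=J/\langle t\rangle$, and let $\sE$ be the direct image of $\hol_J(\Theta)$. Its transform is a line bundle $L^{-1}$ with $\chi(L)=2$, and its pull-back to $J$ is $\hol(\Theta)\oplus\hol(\Theta')$.

Choose a function $h$ with divisor $2\Theta'-2\Theta$ and $t^*h=h^{-1}$. The form $\eta=dh/h$ is regular and nonzero, so it vanishes nowhere. Let $U,U'$ be the sections of $\xi$ given by the canonical sections of the two summands. On the \'etale cover $J$ of $A$, the pencil is
$$hU^3+\la U^2U'+\la UU'^2+h^{-1}U'^3=0.$$
Assume that $\la\neq0,1$.

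Away from $\Theta\cup\Theta'$, with $s=U'/U$, the equation is $h^2+\la h(s+s^2)+s^3=0$. Its differential is $\la h(s+s^2)\eta+(\la h+s^2)ds$. This vanishes only for $s=1$, $h=\la^{-1}$, and these values do not satisfy the equation.

Near $\Theta$, choose local equations $\theta,\theta'$ of the two curves. Write $h=f\theta'^2/\theta^2$, $U=\theta u$, $U'=\theta'u'$, so that $f$ is a unit and $df/f=\eta$. The equation becomes
$$\theta'u(fu^2+\la u'^2)+f^{-1}\theta u'(\la fu^2+u'^2)=0.$$
The two cubic forms have no common zero, so the surface is smooth over $\theta=\theta'=0$. Over $\theta=0\neq\theta'$, only the double root $u'=1$, $fu^2=\la$ can be singular. There the differential is $\la\theta'u\,\eta+f^{-1}(1+\la^2)d\theta$. If it vanishes, then $\eta=c\,d\theta$ for some constant $c$, which happens at finitely many points of $\Theta$. Squaring, we also get $c^2\theta'^2f\la^3=1+\la^4$, which excludes finitely many $\la$. The curve $\Theta'$ is treated by symmetry.
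\end{proof}

\section{Analysis of the paracanonical system for $K^2=5,6$}

In this section $S$ is minimal of general type, with $K=K_S$, $K^2\in\{5,6\}$ and $g\geq2$. The characteristic is arbitrary.

\subsection{Two inequalities}

\begin{lemma}\label{pencil}
$S$ has no fibration over a curve of genus $b\geq2$. In particular, $\al$ is generically finite onto its image.
\end{lemma}

\begin{proof}
Let $f:S\to B$ be such a fibration, with fibres of arithmetic genus $h\geq2$, and put $\mathcal V=f_*\om_S$. By duality, $R^1f_*\om_S$ modulo torsion is $\om_B$. Hence $\chi(\mathcal V)\geq\chi(\hol_S)+b-1\geq2$, and $\deg\mathcal V\geq h+2$.

If $h=2$, the relative canonical map $S\dashrightarrow\PP(\mathcal V)$ has degree $2$. Comparing volumes gives $K^2\geq2\deg\mathcal V\geq8$.

Let $h\geq3$, and take $m<\deg\mathcal V/h$. On $\PP(\mathcal V^\vee)$, the tautological class plus $m$ fibres has negative top self-intersection, so it is not nef. Thus, on some finite cover $B_1\to B$, the pull-back of $\mathcal V$ has a line subbundle of degree greater than $m\deg(B_1/B)$. This gives an effective divisor on $S\times_BB_1$. Intersecting it with the nef class $K$, we find $K^2\geq m(2h-2)$. Therefore $K^2\geq(2h-2)(h+2)/h\geq20/3$, a contradiction.
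\end{proof}

The next lemma is a form of the Clifford--Severi inequality \cite{Bar}, \cite{YZ}. We prove the version that we need, using Pardini's covering trick \cite{Pa}.

\begin{lemma}\label{severi}
Suppose that $\al$ factors as $S\dashrightarrow T\to A$, where $T$ is a smooth projective surface and the first map is dominant.
\begin{enumerate}
\item If $N$ is nef on $T$ and $K_T-N$ is effective or zero, then $N^2\geq4h^0_\al(N)$.
\item If $g=2$ and $\sE$ is as in Section 1, then $h^0_\al(T,\sE)\leq\deg(T/A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $n$ prime to $p$, let $T_n\to A$ be the base change of $T\to A$ by multiplication by $n$. The surface $T_n$ is smooth and connected. Fix a very ample $H$ on $A$, and let $C\subset T_n$ be the pull-back of a general member of $|H|$. It is irreducible by Bertini's theorem. It is reduced because the differential of $T_n\to A$ is not identically zero.

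Let $P$ be a nef divisor on $T_n$ with $h^0(P)>0$. Let $s$ be the largest integer with $|P-sC|\neq\emptyset$; then $s\leq P\cdot C/C^2$. For $0\leq i\leq s$, let $P_i$ be the moving part of $|P-iC|$, and put $e_i=P_i\cdot C$. The $P_i$ are nef and $P_i-P_{i+1}-C$ is effective, so $P_i^2-P_{i+1}^2\geq e_i+e_{i+1}$. Summing, we get $\sum e_i\leq\frac12P^2+P\cdot C$. Moreover
$$h^0(P-iC)-h^0(P-(i+1)C)\leq h^0(C,P_i|_C)\leq e_i+1.$$
If $P\cdot C\leq K_{T_n}\cdot C$, Clifford's theorem for the integral curve $C$ improves the last bound to $e_i/2+1$. Hence
$$h^0(P)\leq\tfrac12P^2+P\cdot C+s+1,$$
and in the second case $\frac12$ can be replaced by $\frac14$.

For (1), let $P$ be the pull-back of $N$. Then $h^0(P)\geq n^{2g}h^0_\al(N)$ and $P^2=n^{2g}N^2$, while $P\cdot C=O(n^{2g-2})$ and $s=O(n^2)$. Now let $n\to\infty$.

For (2), take $n\equiv1$ modulo $\de$, and put $P=(\frac{n^2-1}{\de}+1)c_1(\sE)+3H$ on $A$. The bundle $[n]^*\sE^\vee(P)$ is $0$-regular with respect to $H$, hence globally generated. So $[n]^*\sE$ embeds in $\hol(P)^{\oplus\de}$. Since $P\equiv n^2D+O(1)$ and $D^2=2/\de$, we obtain
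$$n^4h^0_\al(T,\sE)\leq\de\,h^0(T_n,P)\leq n^4\deg(T/A)+O(n^2).\qedhere$$
\end{proof}

\subsection{The bundle $\sE$ attached to $S$}

Lemma \ref{severi} gives $h^0_\al(\om_S)\leq1$. Since $h^2_\al(\om_S)=0$ and $\chi(\om_S)\geq1$, we have
$$\chi(\om_S)=h^0_\al(\om_S)=1,\qquad h^1_\al(\om_S)=0.$$
Let $\sR^0,\sR^1,\sR^2$ be the cohomology sheaves of $\Phi(R\al_*\om_S)$. The sheaf $\sR^0$ is reflexive of rank one, so it is a line bundle $L^{-1}$. The sheaf $\sR^1$ is torsion, and we denote by $\Xi\geq0$ its associated divisor. Finally $\sR^2=k(0)$, by duality and because $A'$ is a closed subscheme of $\Pic(S)$.

The line bundle $L$ is ample. Indeed, evaluation at a general point $s\in S$ shows that the twist of $L$ by $\al(s)\in\Pic^0(A')$ is effective. If $L$ were not ample, all these twists would be trivial on one and the same Abelian subvariety of positive dimension. Then $\al(S)$ would not generate $A$.

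Put $\sE=\Phi^{-1}(L^{-1})$. The map $\sR^0\to\Phi(R\al_*\om_S)$ gives a nonzero map
$$\iota:\sE\to\al_*\om_S.$$
For any homogeneous bundle $\mathcal H$ and general $\ga$, it induces an isomorphism
\begin{equation}\label{iso}
H^0(A,\sE\otimes\mathcal H\otimes\ga)\cong H^0(S,\om_S\otimes\mathcal H\otimes\ga),
\end{equation}
because $\sR^1$ and $\sR^2$ are torsion. Serre duality and the equivalence $\Phi$ identify $H^{2-i}(S,\sE\otimes\ga)^\vee$ with $H^i(A',\Phi(R\al_*\om_S)\otimes L\otimes Q)$. Here $Q\in\Pic^0(A')$ is general if $\ga$ is. Since $Q$ has no cohomology,
\begin{equation}\label{h1}
h^2_\al(S,\sE)=0,\qquad h^1_\al(S,\sE)=h^0(\sR^1\otimes L\otimes Q).
\end{equation}

Let $\tilde S\to S$ be a sequence of blow-ups on which $\iota$ defines a morphism $\psi:\tilde S\to\PP(\sE)$. On $\tilde S$ put
$$N=\psi^*\xi,\qquad M=N-D,\qquad Z=K-N,\qquad\e=g\,\frac{\Xi\cdot L^{g-1}}{L^g},\qquad\tau=D\cdot M.$$
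Here $K$ still denotes the pull-back of $K_S$. The classes $N$ and $M$ are nef, $Z$ is effective, and $\e,\tau\geq0$.

\begin{proposition}\label{numerics}
We have $K\cdot D=2g+2\e$, $K\cdot Z=D\cdot Z=0$, and
\begin{equation}\label{main}
K^2=N^2-Z^2=2g+2\e+\tau+M^2-Z^2.
\end{equation}
Moreover $Z^2<0$ unless $Z=0$. If $g=2$ and $d=\deg\al$, then
\begin{equation}\label{degree}
\al_*K\equiv2(c_1(\sE)+\hat\Xi),\qquad\frac{2d}{\de}=4+2\e-\tau,\qquad d=\de+1-\chi(\sR^1).
\end{equation}
\end{proposition}

\begin{proof}
By Grothendieck--Riemann--Roch, $\ch_{g-1}(R\al_*\om_S)=\frac12\al_*K$. The transform of $R\al_*\om_S$ has $c_1=-L-\Xi$. So \eqref{parseval} gives the value of $K\cdot D$.

Since $h^0_\al(N)=1$, Lemma \ref{severi} gives $N^2\geq4$. The image $N_0$ of $N$ on $S$ therefore has $N_0^2\geq4$, and $K\cdot N_0\geq5$ by the index theorem. If $K\cdot Z>0$, then $K^2=6$ and $K\cdot N_0=5$. In that case $N_0^2$ is odd and at most $25/6$, which is absurd.

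So $K\cdot Z=0$, and the assertion on $Z^2$ follows from the index theorem. The components of $Z$ are $(-2)$-curves of $S$ or exceptional curves of the blow-ups. They are rational, so $D\cdot Z=0$. Thus $K^2=N^2-Z^2$ and $K\cdot D=D^2+\tau$. Expanding $N^2=(D+M)^2$ gives \eqref{main}.

For $g=2$ we have $D^2=2d/\de$ on $S$, which gives the middle formula in \eqref{degree}. The other two are obtained by computing $c_1$ and $\chi$ of $\Phi(R\al_*\om_S)$.
\end{proof}

\subsection{An intermediate field}

Assume now that $g=2$. The generic stalk of $\om_S$ is a line over $k(S)$. Let $W$ be its $k(A)$-subspace spanned by the image of $\iota$, and put
$$\mathbb K=\{u\in k(S)\mid uW\subset W\},\qquad r=[k(S):\mathbb K].$$
This is a field containing $k(A)$. Let $T\to A$ be a smooth projective model of it.

\begin{lemma}\label{stab}
We have $r\geq2$, and
$$\de\left(1-\frac\tau2\right)=\chi(S,\sE)\leq h^0_\al(S,\sE)=h^0_\al(T,\sE)\leq\frac dr.$$
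\end{lemma}

\begin{proof}
The Grothendieck trace $\al_*\om_S\to\om_A$ is nonzero, also when $\al$ is inseparable. It kills $W$, because $\mathrm{Hom}(\sE,\hol_A)=0$. So $W$ is a nonzero proper subspace, and $r\geq2$.

The first equality is Riemann--Roch. The two inequalities follow from \eqref{h1} and Lemma \ref{severi}.

Let $u\in H^0(S,\sE\otimes\ga)$, with $\ga$ general. View $\iota$ as a section of $\om_S\otimes\sE^\vee$, so that $u\otimes\iota$ is a section of $\om_S\otimes(\sE\otimes\sE^\vee)\otimes\ga$. In local frames on $A$, write $u=(u_i)$ and $\iota=(w_j)$; the $w_j$ span $W$. By \eqref{iso} with $\mathcal H=\sE\otimes\sE^\vee$, every product $u_iw_j$ lies in $W$. Hence $u_i\in\mathbb K$. The $u_i$ are integral over $\hol_A$, so $u$ is a regular section on $T$.
\end{proof}

\section{The characterization of CHPP surfaces and the rationality of their moduli space}

\begin{proof}[Proof of Theorem \ref{A}]
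In view of Proposition \ref{invariants}, we only have to show that a surface with $K^2=5$ and $g\geq2$ is a CHPP surface. By \eqref{main},
$$g=2,\qquad2\e+\tau\leq1.$$

Suppose that $r=2$. Then $W$ is a line over $\mathbb K$, so $\psi$ factors rationally through $T$, and $N^2$ is even. Thus $N^2=4$ and $\e=\tau=0$. The index theorem gives $M\equiv0$. But then $K^2=K\cdot D=4$, a contradiction.

So $r\geq3$. Lemma \ref{stab} and \eqref{degree} give
$$1-\frac\tau2\leq\frac{d}{3\de}=\frac{4+2\e-\tau}{6},$$
that is, $\e+\tau\geq1$. It follows that $\e=0$, $\tau=1$ and $Z=0$. In particular $\Xi=0$, so $\sR^1$ has finite length. Now \eqref{degree} reads $\frac32\de=d\leq\de+1$, whence $\de=2$ and $d=3$.

Since $Z=0$, the map $\psi$ is a morphism on $S$, with $\psi^*\xi=K$. Its degree divides both $d=3$ and $K^2=5$. So it is birational onto a divisor $\Sigma\in|3\xi-\pi^*\Lambda|$, for some divisor $\Lambda$ on $A$. We have
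$$3c_1(\sE)-\Lambda\equiv\pi_*(\xi\cdot\Sigma)=\al_*K\equiv2c_1(\sE),$$
so $\Lambda\equiv c_1(\sE)$. By adjunction, $K_\Sigma=\xi+\pi^*(\det\sE-\Lambda)\equiv\xi$. By 5) of Section 1, $\Sigma$ is the canonical model of $S$, and $\det\sE-\Lambda$ is trivial on $S$. Hence it is trivial on $A$, and $S$ is a CHPP surface.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
i) The previous proof recovers $A$, $\sE$ and $X\subset\PP(\sE)$ from $S$. Translating $\sE$ amounts to twisting $L$ by an element of $\Pic^0(A')$. We get a map $\mathfrak M\to\sA$, whose fibres are open subsets of the pencils modulo finite groups. The pencils form a $\PP^1$-bundle over the irreducible stack of pairs $(A',L)$. The members with at most rational double points form an open subset, which is nonempty by Proposition \ref{existence}. So $\mathfrak M$ is irreducible of dimension $4$.

For $p=2$, the data $(C,w_1,w_2,\la)$ in the proof of Proposition \ref{existence} vary in a unirational fourfold. It maps to $\mathfrak M$ with finite fibres, so $\mathfrak M$ is unirational. Assertion (4) follows from the same proposition, again by openness.

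\smallskip
ii) Lift $A'$ with its polarization to a complete discrete valuation ring of characteristic zero. The line bundle $L$ lifts, since the line bundles inducing the polarization form a torsor under a smooth group scheme. Hence $\sE$ lifts. The equation of $X$ lifts because $H^1(\Sym^3\sE\otimes\det\sE^{-1})=0$. This proves (3).

\smallskip
iii) Let $p\neq2$. The geometric generic point of $\sA$ is a simple Abelian surface whose polarized automorphisms are $\pm1$. We may take $x_1/x_2$ even, and then $-1$ acts trivially on the pencil \eqref{chpp}. So this pencil descends from a finite Galois extension of $k(\sA)$ to a smooth conic $\mathcal Q$ over $k(\sA)$.

The Picard scheme of $S$ is smooth, and the construction of $X\subset\PP(\sE)$ commutes with field extensions. It therefore defines a rational inverse of the classifying map, and $k(\mathfrak M)=k(\mathcal Q)$.

The reducible members of \eqref{chpp} are exactly those with $\la=1,-1,\infty$. They give a divisor of degree $3$ on $\mathcal Q$, so $\mathcal Q\cong\PP^1$. Thus $\mathfrak M$ is birational to $\sA\times\PP^1$.

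\smallskip
iv) Let $\mathcal P$ be the moduli space of pairs $(A',C)$, where $C\in|D'|$ is taken up to translation. Its generic fibre over $\sA$ is a form of $|D'|/G\cong\PP^1$. The three orbits with nontrivial stabilizer give a divisor of degree $3$ on it. So $\mathcal P$ is also birational to $\sA\times\PP^1$, and it suffices to show that $\mathcal P$ is rational. Over $\mathbb C$ this follows from results of Barth \cite{Ba} and of Bardelli and Del Centina \cite{BDC}. We recall an argument which works for all $p\neq2$.

A general $C$ has genus $3$, and $-1$ fixes exactly the four base points on it. So $E=C/\pm1$ is elliptic. The embedding $C\subset A'$ factors through an isogeny $\mathrm{Jac}(C)/E\to A'$. This isogeny has degree one, since $C^2=4$ on both surfaces. Hence the double cover $C\to E$ determines $(A',C)$, also in families. Comparing dimensions, we see that $\mathcal P$ is birational to the moduli space of bielliptic curves of genus $3$.

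The general such curve is a plane quartic
$$w^4+uvw^2+\sum_{i=0}^4a_iu^iv^{4-i}=0.$$
This form is unique up to $(u,v)\mapsto(cu,c^{-1}v)$ and $u\leftrightarrow v$. The field of invariants is generated by the four functions
$$a_2,\qquad a_1a_3,\qquad a_0a_4,\qquad a_0a_3^2+a_4a_1^2,$$
so it is rational.
\end{proof}

\section{Analysis of the case $K^2=6$}

In this section $p\neq2,3$, $K^2=6$ and $g=2$. The map $\al$ is surjective by Lemma \ref{pencil}, and we assume that it is separable. For every elliptic curve $E\subset A$, the map $S\to A/E$ has integral general fibre. This follows from Lemma \ref{pencil} and the universal property of $\al$.

\subsection{Reduction to three numerical cases}

\begin{lemma}\label{one}
$h^0_\al(S,\sE)=1$.
\end{lemma}

\begin{proof}
By Lemma \ref{stab} we may compute on $T$, which we take minimal. If $T$ were of general type, separability and Lemma \ref{severi} would give $K^2\geq rK_T^2\geq8$. If $T$ is Abelian, then $T=A$ and we are done. Otherwise $T$ has an elliptic fibration $T\to B=A/E$. Its geometric generic fibre is an \'etale cover of $E$. The Galois group $\Gamma$ of this cover is Abelian, and its $p$-part $\Gamma_p$ is cyclic.

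Choose an \'etale isogeny $\tilde A\to A$ with kernel $\Gamma$ which induces this cover on $E$. Then $T\times_A\tilde A$ is birational to $\tilde A\times_BC$, for a connected $\Gamma$-cover $\nu:C\to B$. This cover has no nontrivial \'etale subcover, since $\al$ does not factor through a nontrivial isogeny.

Choose a composition series of $k[\Gamma]$ which begins with one of the summand $k[\Gamma_p]$, and apply the left exact functor $(\nu_*\hol_C\otimes-)^\Gamma$. We get a filtration of $\nu_*\hol_C$ whose quotients are line bundles $\mathcal L_j$, with $\mathcal L_1=\hol_B$. Each $\mathcal L_j$ embeds in the eigensheaf of a character of $\Gamma$.

We claim that $\deg\mathcal L_j<0$ for $j>1$. For a nontrivial character this holds because the corresponding cyclic cover is ramified. For the trivial character, note that some point of $C$ is fixed by $\Gamma_p$. The value of an invariant section at that point lies in the invariant line of $k[\Gamma_p]$, which is the first step of the series. So $\mathcal L_j\to\hol_B$ has a zero, and the claim follows.

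Now $h^0_\al(A,\sE\otimes\mathcal L_j)=0$ for $j>1$: otherwise the unique section of $\sE\otimes\ga$ would vanish on every fibre of $A\to B$. Using \eqref{hom} twice, we conclude that
$$|\Gamma|\,h^0_\al(T,\sE)=h^0_\al(\tilde A\times_BC,\sE)\leq|\Gamma|\sum_jh^0_\al(A,\sE\otimes\mathcal L_j)=|\Gamma|.\qedhere$$
\end{proof}

Formula \eqref{main} now reads $2=2\e+\tau+M^2-Z^2$, and $\de\e=\Xi\cdot L$ is an integer. By Lemmas \ref{stab} and \ref{one}, the integer $c=\de(1-\tau/2)$ is $0$ or $1$. With \eqref{degree} we are left with three cases.
$$\begin{array}{c|c|c|c|c|l}
&c&\Xi\cdot L&\tau&d&\\ \hline
\mathrm{(I)}&0&0&2&\de&M^2=0,\ Z=0\\
\mathrm{(II)}&1&1&2-2/\de&\de+2&M^2=0,\ Z=0\\
\mathrm{(III)}&1&0&2-2/\de&\de+1&M^2-Z^2=2/\de
\end{array}$$
By Fourier inversion, $\ker\iota$ has rank $h^0(\sR^1\otimes Q)$, for general $Q\in\Pic^0(A')$. By \eqref{h1} this is at most $h^1_\al(S,\sE)=1-c$. Hence $\dim W\geq\de-1+c$. Since $\deg\psi\leq d/\dim W$, the map $\psi$ is birational onto its image $\Sigma$ whenever $\de\geq3$.

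Put $S'=S\times_AA'$, with projection $\al':S'\to A'$. This is a Gorenstein surface, and its dualizing sheaf is the pull-back of $\om_S$. It is homeomorphic to a connected \'etale cover of $S$, and it is generically \'etale over $A'$. So it is integral, also when $p$ divides $\de$.

If $Z=0$, then $\psi$ lifts to a $G$-equivariant morphism
$$\mu:S'\to Y\subset\PP(V),\qquad\mu^*\hol(1)\equiv M.$$
Its image $Y$ is integral and $G$-invariant. So $Y$ spans $\PP(V)$, and $G$ acts faithfully on it.

\subsection{The cases where $Y$ is a curve}

\begin{lemma}\label{curve}
In cases {\rm(I)} and {\rm(II)}, if $\de\geq3$, then we are in case {\rm(I)} and $S$ is an AC3 surface.
\end{lemma}

\begin{proof}
Since $M^2=0<\tau$, the image $Y$ is a curve. Let $F$ be a general fibre of the Stein factorization of $S\to\PP(V)/G$. Then $2p_a(F)-2=K\cdot F=D\cdot F$. The curve $F$ maps birationally to a curve $F_0$ in the Abelian surface $A'/G_v\subset\PP(\sE)$, where $G_v$ is the stabilizer of a general point $v\in Y$. Hence $F_0^2\geq D\cdot F_0$.

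The preimage $F'\subset A'$ of $F_0$ then satisfies $F'^2\geq D'\cdot F'$. By the index theorem, $D'\cdot F'\geq D'^2=2\de$. The curve $\{v\}\times F'$ lies in the preimage $\Sigma'\subset Y\times A'$ of $\Sigma$. Therefore $\de^2\tau\geq2\de\deg Y$. So $\deg Y\leq\de$, with strict inequality in case (II). In particular $p_a(Y)\leq1$.

Suppose that $Y$ is rational. Since $p\neq2,3$, its automorphism group scheme is smooth (see \cite{BM} for the cuspidal case). So $G$ acts faithfully on the normalization $\PP^1$. As $\hol_{\PP^1}(2)$ is linearized, the commutator pairing of $G$ has trivial square. Hence $G$ is a subgroup of $PGL_2$ killed by $2$, and $\de^2\leq4$, a contradiction.

So $Y$ is a smooth elliptic curve of degree $\de$, and we are in case (I). If $G$ acted on $Y$ by translations, $\Sigma$ would generate the Abelian threefold $(Y\times A')/G$, contradicting $g=2$. So the group of linear parts has order $2,3,4$ or $6$. The translations which commute with it form a group of order $4,3,2$ or $1$ respectively. Since $G$ is commutative of order $\de^2\geq9$, we get $\de=3$. By the list of invariant cubics in \cite{AC}, the curve $Y$ has equation $\sum y_j^2y_{j+1}=0$, up to renumbering.

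By \eqref{degree}, $\sR^1$ has length one, so $\ker\iota$ is a line bundle in $\Pic^0(A)$. Its inclusion in $\sE$ gives a $G$-invariant equation $\sum x_jy_j=0$ satisfied by $\Sigma'$. This equation defines a divisor in $Y\times A'$ of degree $3$ over $A'$, whose fibres over $Y$ have $D'$-degree $6$. The same holds for $\Sigma'$, so the two divisors coincide. By adjunction and 5) of Section 1, $\Sigma$ is the canonical model of $S$.
\end{proof}

\begin{lemma}\label{small}
Case {\rm(II)} does not occur. In case {\rm(I)} with $\de\leq2$, the surface $S$ is as in Theorem \ref{C}\,(1).
\end{lemma}

\begin{proof}
In case (II) we have $\Xi\cdot L=1$. So $\Xi$ is an elliptic curve, $A'=\Xi\times E'$ is a polarized product, and $G=E'[\de]$. Put $E=\varphi(E')\equiv\hat\Xi$, and let $F$ be a general fibre of $S\to A/E$. By \eqref{degree}, $K\cdot F=2$ and $M\cdot F=1-2/\de$. Since $M$ is nef, Lemma \ref{curve} leaves only $\de=2$. Then $M\cdot F=0$, so $\psi(F)$ lies in a general fibre $A'$ of $\PP(\sE)\to\PP^1/G$. Thus the degree $4$ map $F\to E$ factors through the degree $4$ map $E'\to E$. This gives $F\cong E'$, contradicting $K\cdot F=2$.

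In case (I) we must have $d=\de=2$. The kernel of the trace is $\sE/\ker\iota$, and its determinant $\Lambda\equiv2D$ has $\Lambda^2=4$. The branch curve lies in $|2\Lambda|$. Let $2m_i$ or $2m_i+1$ be the multiplicities met in the canonical resolution. Since
$$1=\chi(\hol_S)=2-\tfrac12\textstyle\sum m_i(m_i-1),$$
exactly one $m_i$ exceeds $1$, and it equals $2$. The canonical resolution then has $K^2=6$, so it is minimal. This excludes a triple point with an infinitely near triple point. So the branch curve has a point of multiplicity $m\in\{4,5\}$.

On the blow-up of that point, with exceptional curve $E_0$, the class $D-E_0$ is nef, because it pulls back to $M$. Intersecting it with the strict transform of the branch curve gives $4-m\geq0$.
\end{proof}

\subsection{The case where $Y$ is a surface}

We are now in case (III). If $\de=1$, then $M\equiv0$ and $K^2=K\cdot D=4$, which is false. If $\de=2$, then $M^2=0$, $N^2=5$ and $d=3$. As in the proof of Theorem \ref{A}, $S$ is then birational to a Gorenstein surface $\Sigma$ with $\om_\Sigma\equiv\xi$. This gives $K^2\leq\om_\Sigma^2=5$, again false.

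So $\de\geq3$. Since $Z^2$ is an integer, we have $Z=0$ and $M^2=2/\de$. Hence $Y$ is a surface, and with $\rho=\deg\mu$ we have
\begin{equation}\label{surface}
\rho\deg Y=2\de,\qquad\deg Y\geq\de-2,\qquad\al'_*M\equiv(\de-1)D'.
\end{equation}
Moreover $\sR^1=0$, so $R\al_*\om_S$ is an extension of $\hol_A$ by $\sE$. It splits, because $H^1(\sE)=0$. By duality,
\begin{equation}\label{algebra}
\al'_*\hol_{S'}=\hol_{A'}\oplus(V^\vee\otimes\hol(-D')).
\end{equation}

\begin{lemma}\label{four}
$\de\leq4$.
\end{lemma}

\begin{proof}
Suppose that $\de\geq5$, and first that $\rho=1$. A general hyperplane section of $Y$ has degree $2\de$ and spans $\PP^{\de-2}$. The Hilbert function of a hyperplane section of this curve is at least $\de-2$ in degree one, and it increases strictly until it reaches $2\de$. Castelnuovo's argument therefore bounds the arithmetic genus of the curve by $(\de+2)(\de+3)/2$. Its preimage in $S'$ is finite and birational over it, so it satisfies the same bound. But the preimage has arithmetic genus
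$$1+\tfrac12\de^2(K\cdot M+M^2)=\de^2+\de+1,$$
which is larger.

By \eqref{surface}, the remaining possibilities are $\rho=2$, and $(\rho,\de)=(3,6)$. Let $H$ be the pull-back of a general hyperplane to a resolution $\tilde Y$ of $Y$. By Clifford's theorem $\hol_H(1)$ is nonspecial, so
$$p_a(H)\leq\deg Y-\de+2\leq2.$$
Then $K_{\tilde Y}\cdot H<0$, so $\tilde Y$ is ruled.

Summing $\al'$ over the fibres of $\mu$ defines a rational map $\sigma:Y\dashrightarrow A'$, which satisfies $\sigma(tv)=\sigma(v)+\rho t$ for $t\in G$. Since $G$ is not killed by $\rho$, the map $\sigma$ is not constant. So $\tilde Y$ is ruled over an irrational curve, and $\sigma$ contracts the rulings.

Let $e$ be the degree of a ruling. Let $m_1,\dots,m_s\in[0,e]$ be the multiplicities of $H$ at the centres of the blow-ups leading to $\tilde Y$ from a minimal model. Then $(eK_{\tilde Y}+2H)^2=-\sum(e-2m_i)^2$ and $K_{\tilde Y}^2\leq-s$. These give
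$$2p_a(H)-2\geq(1-1/e)H^2,$$
which forces $\rho=2$ and $e=1$.

The map $\varphi\circ\sigma\circ\mu$ is $G$-invariant. So it descends to $S$, and it factors through $\al$. Hence the moving components of the preimages of the rulings lie in fibres of a map $S'\to A'/E'$, for an elliptic curve $E'\subset A'$. A general such fibre is connected by \eqref{algebra}. It is then irreducible, because $S'$ is homeomorphic to an \'etale cover of $S$, and it is reduced, because $\al'$ is separable. So its $M$-degree is at most $\rho e=2$. But by \eqref{surface} this degree is $(\de-1)D'\cdot E'\geq4$.
\end{proof}

\begin{lemma}\label{veronese}
We have $\de=3$, and $S$ is a PP4 surface.
\end{lemma}

\begin{proof}
Now $\de\in\{3,4\}$. So $G$ is \'etale, and $X'=\mathrm{Spec}\,\al'_*\hol_{S'}$ is normal.

\smallskip
i) For $u,v\in V^\vee$, write the product in \eqref{algebra} as $uv=q(u,v)+m(u,v)$. Here $q$ is the scalar part, and the coefficients of $m$ lie in $H^0(D')$. The non-scalar part of the associative law is
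\begin{equation}\label{ass}
q(u,v)w-q(v,w)u=m(u,m(v,w))-m(m(u,v),w).
\end{equation}
It expresses $q$ as a quadratic function of $m$, and it imposes quadratic equations on $m$. It also implies the full associative law. Indeed, if all associators $[u,v,w]$ are scalars, the pentagon identity gives $u[v,w,z]+[u,v,w]z=0$, and we may take $u,z$ independent.

Along a fixed curve of $|D'|$, both $m$ and $q$ would vanish, and $X'$ would be singular. So there is no fixed curve. There are no base points either, since $|G|=\de^2>D'^2$.

If the image of $A'\to\PP(H^0(D'))$ is a quadric surface, call it $\Pi$. Otherwise no quadric contains the image, and we put $\Pi=\PP^{\de-1}$. In both cases the equations \eqref{ass} hold on $\Pi$. So $X'=A'\times_\Pi\Psi$, where
$$\Psi=\mathrm{Spec}\big(\hol_\Pi\oplus(V^\vee\otimes\hol_\Pi(-1))\big)$$
is a $G$-equivariant flat cover of $\Pi$. It is generically \'etale and integral, because $X'$ is. The map $\mu$ factors through the rational map $\Psi\dashrightarrow\PP(V)$ given by $V\subset H^0(\om_{\Psi/\Pi}(-1))$.

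\smallskip
ii) Suppose that $\Pi$ is a quadric. Then $\de=4$, and $X'\to\Psi$ has degree $4$. By \eqref{surface}, $\Psi$ is birational to $Y$, and $Y$ is a quadric. Both quadrics are smooth, since $G$ has no fixed point in $\PP^3$. The surface $\Psi$ is normal, since $X'\to\Psi$ is flat and surjective.

The existence of an invariant quadric forces the commutator pairing to have trivial square, so $G\cong(\mathbb Z/2)^4$. The nontrivial elements of $G$ have trace zero, so none of them exchanges the rulings of either quadric. Thus $Y=\PP(V_1)\times\PP(V_2)$, and $G$ is the product of two four-groups acting on the factors.

A ruling of $\Pi$ gives a $G$-invariant pencil on $\Psi$. Its members have $h^0(\hol)=1$, so the general one is irreducible. By \eqref{surface}, its image in $Y$ has degree $3\cdot4/4=3$. We may therefore assume that the pencil is an invariant two-dimensional subspace of $\Sym^2V_1\otimes V_2$. But $\Sym^2V_1$ is a sum of three distinct characters. So every such subspace has the form $f\otimes V_2$, and the pencil has a fixed component, a contradiction.

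\smallskip
iii) Hence $\Pi=\PP^{\de-1}$. The variety $\Psi$ lies in the total space of $V\otimes\hol_\Pi(1)$, which is an open subset of $\PP^{2\de-1}$. There it is nondegenerate, of codimension $\de$ and degree $\de+1$. By the classification of varieties of minimal degree \cite{EH}, either $\Psi$ is a rational normal scroll, possibly a cone, or $\de=3$ and $\Psi$ is the Veronese surface.

On a scroll, the linear system of $\om_{\Psi/\Pi}(-1)=\om_\Psi(\dim\Psi)$ is composed with the ruling. This is impossible, since $Y$ is a surface.

So $\de=3$ and $\Psi=\PP(V)$, and $\Psi\to\Pi$ is given by a $G$-invariant net of conics without base points. Such a net is spanned by the conics $y_j^2+\la y_{j+1}y_{j+2}$, for some $\la$ \cite{AC}. Hence $X'$ has the PP4 equations. It is a local complete intersection with dualizing sheaf $\hol(1)\boxtimes\hol(D')$. By 5) of Section 1, $X'/G$ is the canonical model of $S$.
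\end{proof}

Lemmas \ref{curve}, \ref{small}, \ref{four} and \ref{veronese} prove Theorem \ref{C}.

\end{document}
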